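\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Splitting maps with sharp error]{Splitting maps with sharp error on balls of almost maximal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a geodesic ball of radius $r$ in an $n$-manifold with non-negative Ricci curvature has at least $1-\tau$ times the Euclidean volume. For every $\theta<1$, we construct an $\epsilon$-splitting map on the concentric ball of radius $\theta r$, where $\epsilon=C(n,\theta)\tau$ if $n\geq4$ and $\epsilon=C(\theta)\tau^2$ if $n=2,3$. Both powers are optimal, and $\theta=1$ is impossible. For small $\tau$ the map is a bi-H\"older chart with exponent $1+C\tau$, and a $C\sqrt\tau\,r$-Gromov-Hausdorff approximation on the ball of radius $\theta r/2$. The construction uses no compactness argument. It starts from the monotonicity of the volume deficit for nested balls with different centers.
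\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Colding \cite{Co1} showed that almost maximal volume forces a closed manifold with $Rc\geq n-1$ to be Gromov-Hausdorff close to the round sphere, and Aubry \cite{Au} bounded the distance by a power of the volume deficit. The local version of this problem concerns a ball in a complete manifold $(M^n,g)$ satisfying
\begin{align}\label{hyp}
Rc\geq0,\qquad V(B_r(p))\geq(1-\tau)\omega_nr^n,\qquad \tau\in(0,1),
\end{align}
where $\omega_n$ is the volume of the unit ball of $\R^n$. By Colding \cite{Co2} and Cheeger-Colding \cite{CC} (see also \cite{Ch}), the interior of such a ball becomes Euclidean as $\tau\to0$.

This closeness is usually measured in two ways. A map between metric spaces is an \textbf{$\epsilon$-Gromov-Hausdorff approximation} ($\epsilon$-G-H approximation) if it changes distances by less than $\epsilon$ and has $\epsilon$-dense image. A harmonic map $\bb=(\bb_1,\dots,\bb_n):B_s(p)\to\R^n$ is an \textbf{$\epsilon$-splitting map} (see \cite{CN}; we use the normalization of \cite{XZ}) if for all $i,j$,
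\begin{align*}
\sup_{B_s(p)}|\nabla\bb_i|\leq1+\epsilon,\qquad\fint_{B_s(p)}\big|\langle\nabla\bb_i,\nabla\bb_j\rangle-\delta_{ij}\big|^2\leq\epsilon .
\end{align*}

Under (\ref{hyp}), Xu and Zhou \cite{XZ} gave a direct construction of an $\epsilon$-splitting map on $B_s(p)$ with $\epsilon=C(n)\tau^{c(n)}$, for a small $c(n)>0$. In their theorem $s/r$ is a positive power of $\tau$, so the domain shrinks to a point as $\tau\to0$.

Several related estimates are known. On a ball which is almost conical at a much larger scale, Cheeger, Jiang and Naber \cite[Theorem 6.1]{CJN} bound the Hessian of a splitting map linearly by the entropy pinching at several independent points. Breiner and Park \cite{BP} have an analogue for Green functions. The canonical Reifenberg theorem \cite[Theorem 7.10]{CJN} says that splitting maps on almost Euclidean balls are bi-H\"older, with no rate. In the converse direction, Bru\`e, Mondino and Semola \cite[Proposition 3.2]{BMS} estimate the volume deficit by the error of a splitting map. For non-negative \emph{sectional} curvature, Hu \cite[Section 3]{Hu} constructs bi-Lipschitz coordinates whose error is linear in the \emph{asymptotic} volume deficit.

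In this paper we find the optimal radius and the optimal power of $\tau$ in the theorem of Xu and Zhou, assuming only (\ref{hyp}). Our main result, Theorem \ref{thm main}, gives for every $\theta\in[\frac12,1)$ an $\epsilon$-splitting map $\bb$ on $B_{\theta r}(p)$ with
\begin{align*}
\epsilon=C\tau\quad(n\geq4),\qquad\qquad\epsilon=C\tau^2\quad(n=2,3),
\end{align*}
where $C=C(n,\theta)$. For small $\tau$ and $r=1$, the same map satisfies
\begin{align*}
\|d\bb\|\leq1,\qquad|\bb(x)-\bb(y)|\geq(1-C\sqrt\tau)\,d(x,y)^{1+C\tau},
\end{align*}
and it is a $C\sqrt\tau$-G-H approximation from $B_{\theta/2}(p)$ to the Euclidean ball. The examples in Subsection \ref{subsec examples} show that $\theta=1$ is impossible, and that the power of $\tau$ in $\epsilon$ and the linear order of the H\"older exponent are optimal in every dimension. The G-H rate $\sqrt\tau$ is optimal for $n\geq4$. For $n=2,3$ we obtain the G-H rate $\tau|\log\tau|$, while the examples give the lower bound $\tau$; we do not remove this logarithm.

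The first ingredient is Proposition \ref{prop nested}: the deficit $\omega_ns^n-V(B_s(q))$ is at most that of $B_r(p)$ whenever $d(p,q)+s\leq r$. The usual way to change the center uses an inclusion of balls and costs an error of order $d(p,q)/r$, so that the points which determine the directions must be very close to $p$. Proposition \ref{prop nested} allows us to keep them at a definite distance. In Section \ref{sec deficit} we attach to these points the model functions $\Delta f=n$ of \cite{CC} and \cite{XZ}, and we take differences of model functions, in the spirit of the cone splitting of \cite{CJN}. The points are chosen all at once, by averaging a determinant.

Section \ref{sec chart} contains the distance estimates. We renormalize the map at each scale, and we control the change of its Gram matrix by the Bochner term; both ideas come from \cite{CJN}. In place of the contradiction argument used there, we prove a decay estimate whose error is linear in $\tau$.

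Section \ref{sec sharp} begins with dimensions two and three, where the Ricci tensor controls the full curvature tensor. We show that the part of order $\sqrt\tau$ in the Gram matrix then comes from a change of coordinates, and we remove it.

\section{Splitting maps from the volume deficit}\label{sec deficit}

Throughout the paper, $(M^n,g)$ is complete and connected, $n\geq2$ and $Rc\geq0$. We write $\rho_q=d(q,\cdot)$, and $B_s(0)$ denotes a Euclidean ball. For a function or map $u=(u_i)$, we write $\|du\|$ for the operator norm of the differential, and
\begin{align*}
G(u)=\big(\langle\nabla u_i,\nabla u_j\rangle\big)_{i,j},\qquad Q(u)=\sum_i\Big(|\nabla^2u_i|^2+Rc(\nabla u_i,\nabla u_i)\Big).
\end{align*}
Note that $Q$ is a non-negative quadratic form in $u$. For a harmonic function $u$, the Bochner formula reads $\Delta|\nabla u|^2=2Q(u)$.

\subsection{The volume deficit of nested balls}

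Let $S_x$ be the unit sphere of $T_xM$. Let $J_x(t,v)$ be the volume density in polar coordinates at $x$, extended by zero beyond the cut point. Bishop's inequality says $0\leq J_x(t,v)\leq t^{n-1}$. We define the \textbf{volume deficit}
\begin{align*}
\D(x,s)=\omega_ns^n-V(B_s(x))=\int_{S_x}\int_0^s\big(t^{n-1}-J_x(t,v)\big)\,dt\,dv .
\end{align*}

\begin{prop}\label{prop nested}
If $s>0$ and $d(p,q)+s\leq r$, then $\D(q,s)\leq\D(p,r)$.
\end{prop}

\begin{proof}
Let $c:[0,\ell]\to M$ be a unit speed segment from $q$ to $p$. Let $\phi:\R\to[0,1]$ be smooth and non-increasing, with $\phi=0$ on $[0,\infty)$. Put
\begin{align*}
F(a)=\int_{\R^n}\phi(|z|-s-a)\,dz-\int_M\phi\big(d(c(a),y)-s-a\big)\,dV(y).
\end{align*}
Fix $a$. Almost every $y$ has the form $\exp_{c(a)}(tv)$ with $t>0$ less than the cut distance of $v$. For such $y$, the function $d(c(\cdot),y)$ has derivative $-\langle c'(a),v\rangle$ at $a$. By dominated convergence $F$ is differentiable, and
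\begin{align*}
F'(a)=\int_{S_{c(a)}}\int_0^\infty|\phi'|(t-s-a)\Big[t^{n-1}-\big(1+\langle c'(a),v\rangle\big)J_{c(a)}(t,v)\Big]dt\,dv .
\end{align*}
Since $\int_{S_{c(a)}}\langle c'(a),v\rangle\,dv=0$, this equals
\begin{align*}
\int_{S_{c(a)}}\int_0^\infty|\phi'|(t-s-a)\big(1+\langle c'(a),v\rangle\big)\big(t^{n-1}-J_{c(a)}(t,v)\big)\,dt\,dv\geq0 .
\end{align*}
Hence $F(0)\leq F(\ell)$. Letting $\phi$ increase to the indicator function of $(-\infty,0)$, we get $\D(q,s)\leq\D(p,s+\ell)\leq\D(p,r)$.
\end{proof}

\begin{remark}
We do not know a reference for this elementary inequality. Differentiating the volume of moving balls is familiar from work on the Kneser-Poulsen problem \cite{Cs}. The vanishing of the mean of a linear function on $S_x$ is used in a similar way in \cite[Section 3]{Hu}, to bound the gradient of an averaged Busemann function.
\end{remark}

From now on we assume (\ref{hyp}) with $r=1$, until Subsection \ref{subsec main}. Proposition \ref{prop nested} and the Bishop-Gromov theorem give
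\begin{align}\label{all balls}
V(B_s(x))\geq(1-t^{-n}\tau)\,\omega_ns^n,\qquad0<s\leq t\leq1-d(p,x).
\end{align}

\subsection{Linear estimates of model functions}

We recall the standard tools that we need. Below, $0<h\leq s$, balls are concentric, and $\nu=\max\{n,3\}$.
\begin{enumerate}
\item[(T1)] (Poincar\'e and Sobolev inequalities \cite{Bu,SC}.) We have
\[
\fint_{B_s}\Big|F-\fint_{B_s}F\Big|^2\leq C(n)s^2\fint_{B_s}|\nabla F|^2 .
\]
If $F\in W_0^{1,2}(B_s)$, then $\big(\fint_{B_s}|F|^{\frac{2\nu}{\nu-2}}\big)^{\frac{\nu-2}\nu}\leq C(n)\fint_{B_s}(s^2|\nabla F|^2+F^2)$.
\item[(T2)] (Moser iteration \cite{SC}, \cite[Chapter 8]{GT}.) If $F\geq0$ is subharmonic on $B_{s+h}$, then $\sup_{B_s}F\leq C(n)(s/h)^n\fint_{B_{s+h}}F$. If $F\geq0$ is superharmonic on $B_{4s}$ and $0<m<\frac\nu{\nu-2}$, then $(\fint_{B_s}F^m)^{1/m}\leq C(n,m)\inf_{B_s}F$.
\item[(T3)] (Cut-off functions \cite{CC}.) There is $\phi\in C_c^\infty(B_{s+h};[0,1])$ with $\phi=1$ on $B_s$ and $|\Delta\phi|\leq C(n)(s/h)^{C(n)}s^{-2}$.
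\item[(T4)] (The gradient estimate \cite{CY}, together with (T2), (T3) and the Bochner formula.) If $u$ is harmonic on $B_{s+h}$, then
\[
\sup_{B_s}|\nabla u|^2+s^2\fint_{B_s}Q(u)\leq C(n)\Big(\frac sh\Big)^{C(n)}\min\Big\{\fint_{B_{s+h}}|\nabla u|^2,\ s^{-2}\sup_{B_{s+h}}u^2\Big\}.
\]
\item[(T5)] (Segment inequality \cite{CC}.) If all segments $\gamma_{y,z}$ from $y\in A_1$ to $z\in A_2$ lie in $B_s$, then for $F\geq0$,
\[
\int_{A_1\times A_2}\int_{\gamma_{y,z}}F\leq C(n)s\big(V(A_1)+V(A_2)\big)\int_{B_s}F .
\]
\end{enumerate}
If $R<1$ and $\tau\leq\frac12(1-R)$, then $V(B_1(p)\setminus B_R(p))\geq\frac12\omega_n(1-R)$. Applying (T1) on $B_1(p)$ to the extension by zero, we get
\begin{align}\label{dirichlet}
\int F^2\leq\frac{C(n)}{1-R}\int|\nabla F|^2,\qquad F\in W_0^{1,2}(B_R(p)).
\end{align}

In the rest of this section we fix $\theta\in[\frac12,1)$ and put
\begin{align*}
h=\tfrac15(1-\theta),\qquad\Omega=B_{1-3h}(p),\qquad B=B_{1-4h}(p).
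\end{align*}
The letter $C$ denotes constants of the form $C(n)h^{-C(n)}$. Until Theorem \ref{thm linear}, we assume $\tau\leq h$.

Let $Y_0$ be a bounded function and $Y$ a bounded vector field on $\Omega$. By (\ref{dirichlet}), there is a unique weak solution $\varphi\in W_0^{1,2}(\Omega)$ of $-\Delta\varphi=Y_0-\operatorname{div}Y$. The global maximum estimate \cite[Theorem 8.16]{GT} uses only an upper bound of $V(\Omega)$ and the Sobolev inequality on $W_0^{1,2}(\Omega)$, and its constant is polynomial in the Sobolev constant. So (T1) and (\ref{dirichlet}) give
\begin{align}\label{sup est}
\|\varphi\|_\infty\leq C\big(\|Y_0\|_\infty+\|Y\|_\infty\big).
\end{align}

\begin{definition}
For $q\in B_h(p)$, the \textbf{model function} $f_q$ is the solution of
\begin{align*}
\Delta f_q=n\quad\text{on }\Omega,\qquad w_q:=\tfrac12\rho_q^2-f_q\in W_0^{1,2}(\Omega).
\end{align*}
\end{definition}

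The $L^1$ estimates in the next lemma are what make our bounds linear. The $L^2$ estimate alone would give only $\sqrt\tau$ for these terms.

\begin{lemma}\label{lem w}
For $q\in B_h(p)$, we have $\displaystyle\int_\Omega\big(|w_q|+|\nabla w_q|+|\nabla w_q|^2\big)\leq C\tau$.
\end{lemma}

\begin{proof}
\textbf{Step (1)}. By the Laplacian comparison theorem, $\mu_q=n-\frac12\Delta\rho_q^2$ is a non-negative Radon measure. For Lipschitz $\varphi$ with compact support,
\begin{align}\label{mu}
\int\varphi\,d\mu_q=\int\big(n\varphi+\rho_q\langle\nabla\rho_q,\nabla\varphi\rangle\big)\,dV .
\end{align}
Let $\chi$ equal $1$ on $[0,1-2h]$, vanish on $[1-h,\infty)$, and be linear in between. Note that $\Omega\subseteq B_{1-2h}(q)$ and $\int_0^\infty(n\chi+t\chi')t^{n-1}dt=0$. Taking $\varphi=\chi(\rho_q)$ and using Proposition \ref{prop nested}, we get
\begin{align*}
\mu_q(\Omega)\leq\int_{S_q}\int_0^{1-h}(-n\chi-t\chi')(t^{n-1}-J_q)\,dt\,dv\leq\frac{\D(q,1-h)}h\leq\frac{\omega_n\tau}h .
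\end{align*}

\textbf{Step (2)}. Since $-\Delta w_q=\mu_q$ on $\Omega$, we have
\begin{align}\label{dual}
\Big|\int_\Omega\langle\nabla w_q,\nabla\varphi\rangle\Big|\leq C\tau\|\varphi\|_\infty
\end{align}
for Lipschitz $\varphi$ with compact support in $\Omega$. By approximation and truncation, (\ref{dual}) holds for all $\varphi\in W_0^{1,2}(\Omega)\cap L^\infty$.

The estimate (\ref{sup est}) with $Y_0=n$ and $Y=\rho_q\nabla\rho_q$ gives $\|w_q\|_\infty\leq C$. Taking $\varphi=w_q$ in (\ref{dual}), we get $\int|\nabla w_q|^2\leq C\tau$. Next let $\varphi$ be the solution with $Y_0=\operatorname{sign}w_q$ and $Y=\nabla w_q/|\nabla w_q|$, where $Y=0$ if $\nabla w_q=0$. By (\ref{sup est}) and (\ref{dual}),
\[
\int_\Omega\big(|w_q|+|\nabla w_q|\big)=\int_\Omega\langle\nabla\varphi,\nabla w_q\rangle\leq C\tau .\qedhere
\]
\end{proof}

\begin{prop}\label{prop hessian}
For $q\in B_h(p)$, the function $u_q=f_p-f_q$ is harmonic on $\Omega$, and
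\begin{align*}
\sup_B|\nabla u_q|\leq C,\qquad\int_BQ(u_q)\leq C\tau .
\end{align*}
\end{prop}

\begin{proof}
We have $|u_q|\leq C$ by the bounds of $\|w_p\|_\infty$ and $\|w_q\|_\infty$, so the gradient estimate follows from (T4). Put $P=|\nabla f_q|^2-2f_q$. Almost everywhere,
\begin{align*}
P=|\nabla w_q|^2-2\rho_q\langle\nabla\rho_q,\nabla w_q\rangle+2w_q ,
\end{align*}
hence $\int_\Omega|P|\leq C\tau$ by Lemma \ref{lem w}. The Bochner formula and $\Delta f_q=n$ give
\begin{align*}
\tfrac12\Delta P=|\nabla^2f_q-g|^2+Rc(\nabla f_q,\nabla f_q).
\end{align*}
Integrating against the cut-off function of (T3), we see that the integral of the right side over $B$ is at most $C\tau$. The same is true for $f_p$. Since $\nabla^2u_q=(\nabla^2f_p-g)-(\nabla^2f_q-g)$ and $Rc\geq0$, the conclusion follows.
\end{proof}

\subsection{Direction points by averaging}

\begin{lemma}\label{lem points}
There are $q_1,\dots,q_n\in B_h(p)$ such that $u=(u_{q_1},\dots,u_{q_n})$ satisfies
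\begin{align*}
\fint_B|\det du|\geq c(n)h^{n^2}-C\tau .
\end{align*}
\end{lemma}

\begin{proof}
Fix $x\in B$ outside the cut locus of $p$. For $q\in B_h(p)$ outside the cut locus of $x$, put $L_x(q)=\exp_x^{-1}(q)=-\frac12\nabla\rho_q^2(x)$. Then $|L_x(q)|<1$. By Bishop's inequality, for every affine hyperplane $H\subset T_xM$,
\begin{align*}
V\big(\{q\in B_h(p):\operatorname{dist}(L_x(q),H)<a\}\big)\leq2\omega_{n-1}a .
\end{align*}
For $a=\omega_nh^n/(8\omega_{n-1})$, the right side is at most $\frac12V(B_h(p))$.

Choose $q_1,\dots,q_n$ independently and uniformly in $B_h(p)$. Given $q_1,\dots,q_{i-1}$, with probability at least $\frac12$ the point $L_x(q_i)$ has distance at least $a$ from the affine span of $L_x(p),L_x(q_1),\dots,L_x(q_{i-1})$. So the expectation of $|\det(L_x(q_i)-L_x(p))_{i=1}^n|$ is at least $(a/2)^n$. By Fubini's theorem, there are $q_1,\dots,q_n$ with
\begin{align*}
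\fint_B\big|\det\big(L_x(q_i)-L_x(p)\big)_{i=1}^n\big|\,dV(x)\geq(a/2)^n .
\end{align*}
Almost everywhere, $\nabla u_{q_i}=L_x(q_i)-L_x(p)+\nabla w_{q_i}-\nabla w_p$. The vectors $\nabla u_{q_i}$ and $L_x(q_i)-L_x(p)$ are bounded by $C$ on $B$. By multilinearity and Lemma \ref{lem w}, the two determinants differ by at most $C\tau$ in $L^1(B)$.
\end{proof}

\begin{theorem}\label{thm linear}
For every $\tau\in(0,1)$ and $\theta\in[\frac12,1)$, there is a harmonic map $\bb:B_\theta(p)\to\R^n$ such that
\begin{align*}
\bb(p)=0,\qquad\|d\bb\|\leq1,\qquad\fint_{B_\theta(p)}\big(|G(\bb)-I|^2+Q(\bb)\big)\leq\frac{C(n)\,\tau}{(1-\theta)^{C(n)}} .
\end{align*}
\end{theorem}

\begin{proof}
If $\tau\geq C^{-1}$, we can take $\bb=0$. So we may assume that $\tau\leq h$, and that the map $u$ of Lemma \ref{lem points} has $\fint_B|\det du|\geq C^{-1}$. For a unit vector $e\in\R^n$, we have $|\det du|\leq|\nabla(e\cdot u)|\,\|du\|^{n-1}$. Hence $A=\fint_BG(u)$ satisfies $A\geq C^{-1}I$.

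Put $v=A^{-1/2}(u-u(p))$. Then $\fint_BG(v)=I$. By Proposition \ref{prop hessian}, $\|dv\|\leq C$ on $B$ and $\fint_BQ(v)\leq C\tau$. Since $|\nabla G(v)|\leq C|\nabla^2v|$, (T1) yields $\fint_B|G(v)-I|^2\leq C\tau$.

For every unit vector $e$, the function $(|\nabla(e\cdot v)|^2-1)_+$ is subharmonic. So (T2) gives $\|dv\|\leq1+C\sqrt\tau$ on $B_\theta(p)$. We take $\bb=v/\max\{1,\sup_{B_\theta(p)}\|dv\|\}$.
\end{proof}

\begin{remark}
The constant is polynomial in $(1-\theta)^{-1}$, so $\theta$ may tend to $1$ as $\tau\to0$. For small $\tau$, there is a $C(n)\sqrt\tau$-splitting map on the ball of radius $1-\tau^{c(n)}$.
\end{remark}

\section{The splitting map is a bi-H\"older chart}\label{sec chart}

The goal of this section is Theorem \ref{thm chart}, which estimates the distortion of distances by any map with the properties in Theorem \ref{thm linear}. We first prove a rough estimate with exponent $\alpha=\frac1{2n+2}$. We then use it to control the map at all scales, and this control yields the sharp estimate.

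\subsection{Mean values and a rough distance estimate}

\begin{lemma}\label{lem mean}
Assume $V(B_t(x))\geq(1-\delta)\omega_nt^n$, and let $F$ be smooth near $\overline{B_t(x)}$. Put $m_F(a)=\frac1{\omega_na^n}\int_{B_a(x)}F$ and $m_F(0)=F(x)$. Then for $0\leq s\leq t$,
\begin{align*}
|m_F(t)-m_F(s)|\leq\delta\sup_{B_t(x)}|F|+\int_s^t\frac1{2\omega_na^{n-1}}\int_{B_a(x)}|\Delta F|\,dV\,da .
\end{align*}
The same holds for the averages $\fint F$, with $3\delta$ in place of $\delta$.
\end{lemma}

\begin{proof}
In (\ref{mu}) with $q=x$, let $\varphi$ be $F$ times a radial approximation of the indicator function of $B_a=B_a(x)$. Using $\int_{B_a}\rho_x\langle\nabla\rho_x,\nabla F\rangle=\frac12\int_{B_a}(a^2-\rho_x^2)\Delta F$, we get for almost every $a$,
\begin{align*}
\omega_na^{n+1}m_F'(a)=\frac12\int_{B_a}(a^2-\rho_x^2)\Delta F-\int_{B_a}F\,d\mu_x .
\end{align*}
The case $F=1$ says $\mu_x(B_a)=-\omega_na^{n+1}m_1'(a)$. Therefore
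\begin{align*}
|m_F'(a)|\leq-m_1'(a)\sup_{B_t}|F|+\frac1{2\omega_na^{n-1}}\int_{B_a}|\Delta F| .
\end{align*}
Now integrate, and use $m_1(s)-m_1(t)\leq\delta$. The last statement follows from $|m_F(a)-\fint_{B_a}F|\leq\delta\sup_{B_t}|F|$.
\end{proof}

\begin{lemma}\label{lem rough}
Let $u:B_s(x)\to\R^n$ be smooth, with $\|du\|\leq L$ and
\[
\fint_{B_s(x)}\big(|G(u)-I|^2+s^2|\nabla^2u|^2\big)\leq\eta,\qquad\eta>0 .
\]
Then $\big||u(y)-u(x)|-d(x,y)\big|\leq C(n,L)\eta^\alpha s$ for all $y\in B_s(x)$.
\end{lemma}

\begin{proof}
We may assume $s=1$ and $a:=\eta^\alpha<\frac14$. Moving $y$ toward $x$ by at most $3a$, we may also assume $d(x,y)\leq1-3a$. Then all segments from $B_a(x)$ to $B_a(y)$ lie in $B_1(x)$. Both small balls have volume at least $c(n)a^nV(B_1(x))$. By (T5), one of these segments $\gamma:[0,\ell]\to M$ satisfies
\begin{align*}
\int_\gamma\big(|G(u)-I|+|\nabla^2u|\big)\leq C(n)a^{-n}\sqrt\eta=C(n)a .
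\end{align*}
The curve $c=u\circ\gamma$ has $\big||c'|-1\big|\leq|G(u)-I|$ and $|c''|\leq|\nabla^2u|$. Hence
\begin{align*}
\big||c(\ell)-c(0)|-\ell\big|\leq\int_0^\ell\big||c'|-1\big|+\ell\int_0^\ell|c''|\leq C(n)a .
\end{align*}
Replacing the end points of $\gamma$ by $x$ and $y$ costs at most $2(L+1)a$.
\end{proof}

\subsection{The non-degeneracy at all scales}

For a harmonic function $u$ defined near a given point $x$, put
\begin{align*}
N(u,s)=\fint_{B_s(x)}|\nabla u|^2,\qquad E(u,s)=s^2\fint_{B_s(x)}Q(u).
\end{align*}

\begin{lemma}\label{lem decay}
There are $\lambda=\lambda(n)\in(0,\frac1{16})$ and $\delta(n)>0$ with the following property. If $0<\delta\leq\delta(n)$, $V(B_{2s}(x))\geq(1-\delta)\omega_n(2s)^n$, and $u$ is harmonic near $\overline{B_s(x)}$, then
\begin{align*}
E(u,\lambda s)\leq\tfrac14E(u,s)+C(n)\,\delta\,N(u,s).
\end{align*}
\end{lemma}

\begin{proof}
Assume $s=1$. Write $N=N(u,1)$ and $H^2=E(u,1)+\delta N$. In this proof $C=C(n)$. Theorem \ref{thm linear}, rescaled to $B_{2}(x)$, gives a harmonic map $\bb:B_1(x)\to\R^n$ with $\bb(x)=0$, $\|d\bb\|\leq1$ and $\fint_{B_1(x)}(|G(\bb)-I|^2+Q(\bb))\leq C\delta$.

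\textbf{Step (1)}. By (T4), $|\nabla u|^2\leq CN$ on $B_{1/2}(x)$. Put $a_i=\fint_{B_{1/2}(x)}\langle\nabla u,\nabla\bb_i\rangle$. Then $|a|^2\leq CN$, and by (T1),
\begin{align*}
\fint_{B_{1/2}(x)}\big|\langle\nabla u,\nabla\bb_i\rangle-a_i\big|^2\leq CH^2 .
\end{align*}
The tensor $\sum_i\nabla\bb_i\otimes\nabla\bb_i$ has the same eigenvalues as $G(\bb)$, so
\[
\Big|\nabla u-\sum_i\langle\nabla u,\nabla\bb_i\rangle\nabla\bb_i\Big|\leq|G(\bb)-I|\,|\nabla u| .
\]
Hence the harmonic function $v=u-u(x)-a\cdot\bb$ has $\fint_{B_{1/2}(x)}|\nabla v|^2\leq CH^2$. By (T4), $|v|\leq CH$ on $B_{1/4}(x)$.

\textbf{Step (2)}. Fix a non-increasing function $\chi$ such that $\chi(|\cdot|)$ is a smooth probability density on $\R^n$ supported in $B_{1/8}(0)$. This density is an average of normalized indicator functions of balls. So Lemma \ref{lem mean} and Proposition \ref{prop nested} give
\begin{align*}
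\Big|v(y)-\int_{B_{1/4}(x)}v(z)\chi(d(y,z))\,dV(z)\Big|\leq C\delta H,\qquad y\in B_{1/8}(x).
\end{align*}
For $\zeta\in\R^n$, define $U(\zeta)=\int_{B_{1/4}(x)}v(z)\chi(|\zeta-\bb(z)|)\,dV(z)$. Then $\|U\|_{C^2(\R^n)}\leq CH$. Applying Lemma \ref{lem rough} to $\bb$ on $B_{1/2}(y)$, we get $|v-U\circ\bb|\leq C\delta^\alpha H$ on $B_{1/8}(x)$.

By Taylor's formula, the harmonic function $\tilde v=v-U(0)-DU(0)\cdot\bb$ satisfies $|\tilde v|\leq C(\lambda^2+\delta^\alpha)H$ on $B_{2\lambda}(x)$. By (T4),
\begin{align*}
E(\tilde v,\lambda)\leq C(\lambda+\lambda^{-1}\delta^\alpha)^2H^2\leq\tfrac1{16}H^2,
\end{align*}
if we choose first $\lambda$ and then $\delta(n)$ small. Up to a constant, $u=\tilde v+(a+DU(0))\cdot\bb$. Therefore
\begin{align*}
E(u,\lambda)\leq\tfrac18H^2+C\lambda^{2-n}\delta\,(N+H^2).
\end{align*}
Decreasing $\delta(n)$ once more, we get the conclusion.
\end{proof}

In the rest of this section, $\frac12\leq\theta<\theta'<1$, and $\bb:B_{\theta'}(p)\to\R^n$ is any harmonic map with
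\begin{align}\label{admissible}
\bb(p)=0,\qquad\|d\bb\|\leq1,\qquad\fint_{B_{\theta'}(p)}\big(|G(\bb)-I|^2+Q(\bb)\big)\leq\Lambda\tau .
\end{align}
The constants $C$ depend only on $n,\theta,\theta',\Lambda$, and $\tau$ is small in terms of the same data. We put
\begin{align*}
\sigma=\fint_{B_{\theta'}(p)}|G(\bb)-I|\leq\sqrt{\Lambda\tau}.
\end{align*}

\begin{prop}\label{prop scales}
Let $x\in B_\theta(p)$. For $k\geq0$, put $s_k=\frac12(\theta'-\theta)\lambda^k$ and $A_k=\fint_{B_{s_k}(x)}G(\bb)$. Then:
\begin{enumerate}
\item[(a)] $A_k\geq(1-C\sigma)s_k^{C\tau}I$.
\item[(b)] The map $\bb^k=A_k^{-1/2}(\bb-\bb(x))$ satisfies $\|d\bb^k\|\leq C$ on $B_{s_k}(x)$, and
\[
\fint_{B_{s_k}(x)}\big(|G(\bb^k)-I|^2+s_k^2Q(\bb^k)\big)\leq C\tau .
\]
\item[(c)] $d\bb(x)$ is invertible, and $|\bb(x)-\bb(y)|\geq\frac14d(x,y)^{1+C\tau}$ whenever $d(x,y)<s_0$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{all balls}), Lemmas \ref{lem mean} and \ref{lem decay} apply at $x$ and at every scale $s_k$, with $\delta=C\tau$. Fix a unit vector $e$, and put $u=e\cdot\bb$, $N_k=N(u,s_k)=e^TA_ke$ and $E_k=E(u,s_k)$. We claim that for a suitable $K=K(n,\theta,\theta',\Lambda)$,
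\begin{align}\label{induction}
E_k\leq K\tau N_k,\qquad\sup_{B_{s_k}(x)}|\nabla u|^2\leq KN_k .
\end{align}
For $k=0$ this follows from (\ref{admissible}), because $N_0\geq1-C\sigma\geq\frac12$. Assume (\ref{induction}) for $k$. Lemma \ref{lem mean} with $F=|\nabla u|^2$ gives
\begin{align}\label{drift}
|N_{k+1}-N_k|\leq CK\tau N_k\leq\tfrac12N_k .
\end{align}
Then Lemma \ref{lem decay} and (T4) give
\begin{align*}
E_{k+1}\leq\big(\tfrac K2+C\big)\tau N_{k+1},\qquad\sup_{B_{s_{k+1}}(x)}|\nabla u|^2\leq C(n)N_{k+1} .
\end{align*}
Here $C$ does not depend on $K$. We fix $K$ large and then take $\tau$ small, and (\ref{induction}) follows by induction.

By (\ref{drift}), $N_k\geq(1-C\tau)^kN_0$, which is (a). By homogeneity, (\ref{induction}) holds for all $e\in\R^n$. We apply it to the rows of $A_k^{-1/2}$ and use (T1), noting $\fint_{B_{s_k}(x)}G(\bb^k)=I$. This gives (b).

If $\nabla u(x)=0$ for some unit $e$, then $N_k=O(s_k^2)$ by smoothness, contradicting (a). So $d\bb(x)$ is invertible. Finally, if $s_{k+1}\leq d(x,y)<s_k$, then (b) and Lemma \ref{lem rough} give $|\bb^k(y)|\geq d(x,y)-C\tau^\alpha s_k\geq\frac12d(x,y)$. Together with (a), this proves (c).
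\end{proof}

\subsection{The distance estimate}

\begin{theorem}\label{thm chart}
There is an open set $W$ with $B_\theta(p)\subseteq W\Subset B_{\theta'}(p)$ such that $\bb:W\to B_\theta(0)$ is a diffeomorphism. Moreover,
\begin{align}
d(x,y)&\leq|\bb(x)-\bb(y)|+C(\sigma+\tau|\log\tau|),&&x,y\in W,\label{additive}\\
|\bb(x)-\bb(y)|&\geq(1-C\sqrt\tau)\,d(x,y)^{1+C\tau},&&x,y\in B_\theta(p).\label{holder}
\end{align}
\end{theorem}

\begin{proof}
\textbf{Step (1)}. Take equally spaced radii $\theta<\theta_1<\theta_2<\theta'$. We use Proposition \ref{prop scales} with $\theta_2$ in place of $\theta$. Lemma \ref{lem rough} gives $\rho_p-C\tau^\alpha\leq|\bb|\leq\rho_p$, so $\{|\bb|<\theta_1\}\Subset B_{\theta_2}(p)$. Thus $\bb:\{|\bb|<\theta_1\}\to B_{\theta_1}(0)$ is a proper local diffeomorphism, hence a covering map. The component containing $p$ contains $B_{\theta_1}(p)$, and it is mapped diffeomorphically onto $B_{\theta_1}(0)$. Let $\psi$ be the inverse map, and put $W=\psi(B_\theta(0))$.

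\textbf{Step (2)}. Let $\zeta\in B_\theta(0)$ and $x=\psi(\zeta)$. By Proposition \ref{prop scales}(c), on $\partial B_{10\tau}(x)$ we have $|\bb-\zeta|\geq\frac14(10\tau)^{1+C\tau}>\tau$. Since $\psi(B_\tau(\zeta))$ is connected,
\begin{align}\label{inclusion}
\psi(B_\tau(\zeta))\subseteq B_{10\tau}(x).
\end{align}
All singular values of $d\psi$ are at least $1$, so $\|d\psi\|\leq|\det d\psi|$. We also have $0\leq1-|\det d\bb|\leq\tr(I-G(\bb))$. Choose $k$ with $s_{k+1}<10\tau\leq s_k$. By a change of variables and Proposition \ref{prop scales}(a),
\begin{align}
\fint_{B_\tau(\zeta)}\big(\|d\psi\|-1\big)&\leq\frac1{\omega_n\tau^n}\int_{B_{s_k}(x)}\big(1-|\det d\bb|\big)\nonumber\\
&\leq C\tr(I-A_k)\leq C(\sigma+\tau|\log\tau|).\label{tube}
\end{align}

Now let $x,y\in W$, and let $\Sigma$ be the Euclidean segment from $\bb(x)$ to $\bb(y)$. By (\ref{tube}) and Fubini's theorem, the average length of the curves $\psi(\Sigma+z)$ over $z\in B_\tau(0)$ is at most $|\bb(x)-\bb(y)|+C(\sigma+\tau|\log\tau|)$. By (\ref{inclusion}), the end points of these curves are within $10\tau$ of $x$ and $y$. This proves (\ref{additive}).

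\textbf{Step (3)}. The error in (\ref{additive}) is at most $C\sqrt\tau$. So (\ref{holder}) holds when $\frac12s_0\leq d(x,y)\leq2$. If $0<d(x,y)<\frac12s_0$, choose $k$ with $s_{k+1}\leq2d(x,y)<s_k$. Proposition \ref{prop scales}(b) and (T2) give $\|d\bb^k\|\leq1+C\sqrt\tau$ on $B_{3s_k/4}(x)$.

Rescale $B_{s_k}(x)$ to unit radius. By (\ref{all balls}), it satisfies (\ref{hyp}) with $C\tau$ in place of $\tau$, and the rescaling of $\bb^k/(1+C\sqrt\tau)$ satisfies (\ref{admissible}) with $\theta'=\frac34$. Applying (\ref{additive}) to this map with $\theta=\frac12$, we get
\begin{align*}
|\bb^k(y)|\geq d(x,y)-C\sqrt\tau\,s_k\geq(1-C\sqrt\tau)\,d(x,y).
\end{align*}
Now (\ref{holder}) follows from Proposition \ref{prop scales}(a).
\end{proof}

\section{The existence of splitting maps with sharp error}\label{sec sharp}

\subsection{The correction in dimensions two and three}

\begin{prop}\label{prop low}
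Let $n\leq3$, $\theta\in[\frac12,1)$ and $\tau\in(0,1)$. There is a harmonic map $v:B_\theta(p)\to\R^n$ with $v(p)=0$, $\|dv\|\leq1$ and
\begin{align*}
\fint_{B_\theta(p)}Q(v)\leq C(\theta)\tau,\qquad\fint_{B_\theta(p)}|G(v)-I|^2\leq C(\theta)\tau^2 .
\end{align*}
\end{prop}

\begin{proof}
All constants, including those in $O(\cdot)$, depend only on $\theta$. We may assume that $\tau$ is small, since otherwise $v=0$ works. Put $t_j=\theta+\frac j5(1-\theta)$, $D=B_{t_3}(0)$ and $D'=B_{t_2}(0)$. Let $\bb$ be the map of Theorem \ref{thm linear} on $B_{t_4}(p)$. By Theorem \ref{thm chart}, $y=\bb$ is a coordinate system which identifies an open set $W\supseteq B_{t_3}(p)$ with $D$. Under this identification, $B_{t_2}(p)\subseteq D'$.

We sum over repeated indices, denote the Euclidean Laplacian by $\Delta_0$, and write
\begin{align*}
G=G(\bb),\qquad k=G-I,\qquad X_i=\nabla\bb_i=G_{ij}\partial_j,\qquad\mathcal J=\sqrt{\det G}.
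\end{align*}
Then $dy=\mathcal J\,dV$, $0\leq1-\mathcal J\leq C|k|$, and
\begin{align}\label{quadratic}
\int_W\big(|k|^2+|\nabla k|^2+|\Delta k|+Q(\bb)\big)\,dV\leq C\tau .
\end{align}
Here $\Delta k_{ij}=2\langle\nabla^2\bb_i,\nabla^2\bb_j\rangle+2Rc(X_i,X_j)$ is bounded by $CQ(\bb)$.

\textbf{Step (1)}. We show that $k$ is Euclidean harmonic up to an error of order $\tau$. Let $S$ be the matrix of $d\bb$ in an orthonormal frame, with singular values $a_i\in(0,1]$. For a function $F$ we have $(X_iF)_i=S\nabla F$ and $(\partial_iF)_i=S^{-T}\nabla F$. The singular values of $\mathcal JS^{-T}-S$ are $|\prod_{j\neq i}a_j-a_i|\leq\sum_j(1-a_j)$. Hence
\begin{align}\label{cofactor}
|\mathcal J\partial_iF-X_iF|\leq C|k|\,|\nabla F| .
\end{align}
The coordinate expression of $\Delta$ gives
\begin{align*}
\Delta_0F=\partial_iZ_i+\mathcal J^{-1}\Delta F,\qquad Z_i=\partial_iF-\mathcal J^{-1}X_iF .
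\end{align*}
If $F$ is an entry of $k$, then $Z$ and $\mathcal J^{-1}\Delta F$ have norm at most $C\tau$ in $L^1(D,dy)$, by (\ref{quadratic}) and (\ref{cofactor}). The Newtonian kernel and its gradient are locally integrable. Subtracting the corresponding potentials, we obtain a symmetric matrix $K$ of Euclidean harmonic functions on $D$ with
\begin{align}\label{kK}
\int_D|k-K|\,dy\leq C\tau .
\end{align}
In particular $\int_D|K|\,dy\leq C\sqrt\tau$, so $\|K\|_{C^1(D')}\leq C\sqrt\tau$. It follows that
\begin{align}\label{kK2}
\int_{D'}|k-K|\,dV\leq\int_{D'}|k-K|\,dy+C\int_{D'}(|k|+|K|)|k|\,dV\leq C\tau .
\end{align}

\textbf{Step (2)}. We show that the linearized curvature of $K$ has order $\tau$. Put
\begin{align}
\Gamma^m_{ij}&=\nabla^2\bb_m(X_i,X_j)=\tfrac12(X_ik_{jm}+X_jk_{im}-X_mk_{ij}),\label{Gamma}\\
H^m_{ij}&=\tfrac12(\partial_iK_{jm}+\partial_jK_{im}-\partial_mK_{ij}).\nonumber
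\end{align}
For $\varphi\in C_c^\infty(D)$, we get from (\ref{quadratic}), (\ref{cofactor}), (\ref{kK}) and an integration by parts that
\begin{align}\label{transfer}
\int\varphi\,\Gamma^m_{ij}\,dV=\int\varphi\,H^m_{ij}\,dy+O(\tau\|\varphi\|_{C^1}).
\end{align}
Since $\bb_m$ is harmonic, $\Gamma^m_{ii}=\langle\nabla^2\bb_m,X_i\otimes X_i-g\rangle=O(|k||\nabla^2\bb|)$. Hence
\begin{align}\label{weak trace}
\int\varphi\,H^m_{ii}\,dy=O(\tau\|\varphi\|_{C^1}).
\end{align}

The Ricci identity gives, with a sign depending on the curvature convention,
\begin{align}\label{ricci identity}
X_l\Gamma^m_{ij}-X_i\Gamma^m_{lj}=\pm Rm(X_l,X_i,X_m,X_j)+O(|\nabla^2\bb|^2).
\end{align}
Because $n\leq3$ and $Rc\geq0$, we have $|Rm|\leq C\tr Rc$. Moreover $\det G$ is at most the least eigenvalue of $G$, so $(\det G)\tr Rc\leq Rc(X_i,X_i)$. Therefore
\begin{align*}
(\det G)\,\big|X_l\Gamma^m_{ij}-X_i\Gamma^m_{lj}\big|\leq CQ(\bb).
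\end{align*}
We integrate the left side of (\ref{ricci identity}) against $\varphi\det G\,dV$, and integrate by parts. Here $\operatorname{div}X_l=0$, and
\[
X_l(\varphi\det G)=\partial_l\varphi+O\big(\|\varphi\|_{C^1}(|k|+|\nabla^2\bb|)\big).
\]
By (\ref{quadratic}), we get $\int(\partial_l\varphi\,\Gamma^m_{ij}-\partial_i\varphi\,\Gamma^m_{lj})\,dV=O(\tau\|\varphi\|_{C^1})$. Then (\ref{transfer}) yields
\begin{align}\label{weak curl}
\int\varphi\,(\partial_lH^m_{ij}-\partial_iH^m_{lj})\,dy=O(\tau\|\varphi\|_{C^2}).
\end{align}
The functions $H^m_{ij}$ are Euclidean harmonic. In (\ref{weak trace}) and (\ref{weak curl}), take for $\varphi$ the translates of a fixed radial bump function and of its first derivatives. The mean value property gives
\begin{align}\label{strong}
\|H^m_{ii}\|_{C^0(D')}+\|\partial_lH^m_{ij}-\partial_iH^m_{lj}\|_{C^1(D')}\leq C\tau .
\end{align}

\textbf{Step (3)}. We now integrate $H$ twice, as in the Saint-Venant theorem of linear elasticity. For a $1$-form $\beta$ on $D'$, the function $\mathcal I\beta(y)=\int_0^1\beta_l(ty)y_l\,dt$ satisfies
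\begin{align*}
\partial_i\mathcal I\beta-\beta_i=\int_0^1t\,y_l\,(\partial_i\beta_l-\partial_l\beta_i)(ty)\,dt .
\end{align*}
Define $P^m_j=\frac12K_{jm}(0)+\mathcal I(H^m_{ij}dy_i)$ and $\xi_m=\mathcal I(P^m_jdy_j)$. By (\ref{strong}), $\partial_iP^m_j=H^m_{ij}+O(\tau)$ in $C^1(D')$. Since $H^m_{ij}=H^m_{ji}$, we also get $\partial_j\xi_m=P^m_j+O(\tau)$ in $C^1(D')$. Thus $\partial_i\partial_j\xi_m=H^m_{ij}+O(\tau)$, and $\partial_j\xi_m(0)=\frac12K_{jm}(0)$. Using $H^m_{ij}+H^j_{im}=\partial_iK_{jm}$ and (\ref{strong}), we obtain on $D'$,
\begin{align}\label{xi}
\partial_j\xi_m+\partial_m\xi_j=K_{jm}+O(\tau),\qquad\Delta_0\xi=O(\tau),\qquad\|\xi\|_{C^2}\leq C\sqrt\tau .
\end{align}

\textbf{Step (4)}. Put $\tilde\bb=\bb-\xi\circ\bb$ on $B_{t_2}(p)$. By (\ref{xi}),
\begin{align*}
G(\tilde\bb)&=(I-D\xi)G(I-D\xi)^T=I+k-K+O(\tau+\sqrt\tau|k|),\\
\Delta\tilde\bb&=-G_{ij}\partial_i\partial_j\xi=O(\tau+\sqrt\tau|k|).
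\end{align*}
By (\ref{quadratic}) and (\ref{kK2}), $\|G(\tilde\bb)-I\|_{L^1}+\|\Delta\tilde\bb\|_{L^2}\leq C\tau$, where the norms are taken on $(B_{t_2}(p),dV)$. Let $v$ be the harmonic map with $v-\tilde\bb\in W_0^{1,2}(B_{t_2}(p))$. Then $\|\nabla(v-\tilde\bb)\|_{L^2}\leq C\tau$ by (\ref{dirichlet}), and so
\begin{align*}
\|G(v)-I\|_{L^1}\leq C\tau,\qquad\|\nabla(v-\bb)\|_{L^2}\leq C\sqrt\tau .
\end{align*}
Applying (T4) to $v-\bb$ gives $\int_{B_{t_1}(p)}Q(v)\leq C\tau$. Applying (T2) to $(|\nabla(e\cdot v)|^2-1)_+$ for unit vectors $e$ gives $\|dv\|\leq1+C\tau$ on $B_{t_1}(p)$.

Replace $v$ by $(v-v(p))/(1+C\tau)$, so that $\|dv\|\leq1$ on $B_{t_1}(p)$. On this ball, $F=\tr(I-G(v))$ is non-negative and superharmonic, $|G(v)-I|\leq F$, and $\int F\leq C\tau$. Since $\nu=3$, the weak Harnack inequality in (T2) holds with $m=2$. Covering $B_\theta(p)$ by a bounded number of small balls, we get $\|F\|_{L^2(B_\theta(p))}\leq C\tau$.
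\end{proof}

\subsection{The main theorem}\label{subsec main}

\begin{theorem}\label{thm main}
For $n\geq2$ and $\theta\in[\frac12,1)$, there are positive constants $C=C(n,\theta)$ and $\tau_0=\tau_0(n,\theta)$ with the following property. Let $(M^n,g)$ be complete with $Rc\geq0$, and assume $V(B_r(p))\geq(1-\tau)\omega_nr^n$ for some $\tau\in(0,1)$. Then there is a harmonic map $\bb:B_{\theta r}(p)\to\R^n$ with $\bb(p)=0$ and $\|d\bb\|\leq1$, such that
\begin{align}
&\fint_{B_{\theta r}(p)}\sum_{i,j}\big|\langle\nabla\bb_i,\nabla\bb_j\rangle-\delta_{ij}\big|^2\leq\begin{cases}C\tau,&n\geq4,\\ C\tau^2,&n=2,3,\end{cases}\label{main gram}\\
&r^2\fint_{B_{\theta r}(p)}\sum_i\Big(|\nabla^2\bb_i|^2+Rc(\nabla\bb_i,\nabla\bb_i)\Big)\leq C\tau .\label{main hess}
\end{align}
If $\tau\leq\tau_0$, then $\bb$ is a diffeomorphism onto its image, and
\begin{align}\label{main holder}
\frac{|\bb(x)-\bb(y)|}r\geq(1-C\sqrt\tau)\Big(\frac{d(x,y)}r\Big)^{1+C\tau},\qquad x,y\in B_{\theta r}(p).
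\end{align}
In this case $\bb:B_{\theta r/2}(p)\to B_{\theta r/2}(0)$ is a $C\kappa r$-G-H approximation, where $\kappa=\sqrt\tau$ for $n\geq4$ and $\kappa=\tau|\log\tau|$ for $n=2,3$.
\end{theorem}

\begin{proof}
Assume $r=1$, and put $\theta'=\frac12(1+\theta)$. Take the map on $B_{\theta'}(p)$ given by Theorem \ref{thm linear} if $n\geq4$, and by Proposition \ref{prop low} if $n\leq3$. Its restriction to $B_\theta(p)$ satisfies (\ref{main gram}) and (\ref{main hess}).

For small $\tau$, the map satisfies (\ref{admissible}) with $\sigma+\tau|\log\tau|\leq C\kappa$. Theorem \ref{thm chart} shows that it is a diffeomorphism on $B_\theta(p)$, and gives (\ref{main holder}). A segment between $x,y\in B_{\theta/2}(p)$ lies in $B_\theta(p)$. So $\|d\bb\|\leq1$ and (\ref{additive}) give
\begin{align*}
0\leq d(x,y)-|\bb(x)-\bb(y)|\leq C\kappa .
\end{align*}
Finally, (\ref{additive}) with $y=p$ shows that $\bb(B_{\theta/2}(p))\supseteq B_{\theta/2-C\kappa}(0)$.
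\end{proof}

\subsection{The sharpness of the estimates}\label{subsec examples}

In the first four examples $\theta$ is fixed. The positive constants $c,C$ do not depend on the parameter ($r$ or $a$) which tends to zero.

\begin{example}[The power $\tau^2$]
On the unit sphere $\mathbb S^n$, a small ball $B_r(p)$ satisfies (\ref{hyp}) with $\tau=Cr^2$. Let $\bb$ be harmonic on $B_{\theta r}(p)$, and suppose that $\epsilon=\fint|G(\bb)-I|^2$ is small. With a cut-off function $\phi$ equal to $1$ on $B_{\theta r/2}(p)$,
\begin{align*}
c\leq(n-1)\fint\phi|\nabla\bb_1|^2\leq\fint\phi\,Q(\bb_1)=\frac12\fint\big(|\nabla\bb_1|^2-1\big)\Delta\phi\leq Cr^{-2}\sqrt\epsilon .
\end{align*}
Hence $\epsilon\geq c\tau^2$ and $r^2\fint Q(\bb)\geq c\tau$. So (\ref{main gram}) is sharp for $n=2,3$, and (\ref{main hess}) is sharp for all $n$.
\end{example}

\begin{example}[The power $\tau$]
For $n\geq4$, let $M$ be the product of the Eguchi-Hanson space with $\R^{n-4}$, and choose $p$ with $Rm(p)\neq0$. Since $Rc=0$, the volume expansion of small balls \cite{Gr} gives (\ref{hyp}) with $\tau=Cr^4$. Rescale $B_r(p)$ to unit radius. The rescaled metrics converge smoothly to the Euclidean metric as $r\to0$, and $|Rm|(p)=cr^2$.

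Let $\bb$ be harmonic on $B_\theta(p)$, put $k=G(\bb)-I$, and suppose that $\epsilon=\fint|k|^2$ is small. Interior estimates bound $d\bb$ in $C^3(B_{\theta/2}(p))$, and by interpolation $|k|\leq\frac12$ there. By (\ref{Gamma}), $\nabla^2\bb$ is then a linear expression in $\nabla k$ with coefficients bounded in $C^1$. Substituting it for one factor in $\Delta k_{ij}=2\langle\nabla^2\bb_i,\nabla^2\bb_j\rangle$, we get a homogeneous linear elliptic system for $k$ with coefficients bounded in $C^1$. Hence $|\nabla k|+|\nabla^2k|\leq C\sqrt\epsilon$ at $p$. By (\ref{Gamma}) and (\ref{ricci identity}), which hold in every dimension, $|Rm|(p)\leq C\sqrt\epsilon$. So $\epsilon\geq cr^4\geq c\tau$.
\end{example}

\begin{example}[The G-H rate]
In both examples above, with the original metric, there are orthonormal $e_1,e_2\in T_pM$ spanning a plane of sectional curvature $K>0$. Put $t=\theta r/4$. The quadrilateral with vertices $\exp_p(\pm te_1)$ and $\exp_p(\pm te_2)$ has diagonals of length $2t$, and each side has squared length $2t^2-\frac13Kt^4+O(t^5)$. So the sum of the squared diagonals exceeds the sum of the squared sides by $\frac43Kt^4+O(t^5)$. For four points of $\R^n$ this excess is never positive. Thus every map $B_{\theta r/2}(p)\to\R^n$ changes some distance by at least $cr^3$. This is $c\sqrt\tau\,r$ in the Ricci flat example, and $c\tau r$ on the sphere.
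\end{example}

\begin{example}[The H\"older exponent]
Fix $\tau<\frac12$. For $a>0$, give $\R^2\times\R^{n-2}$ the metric $(|z|^2+a^2)^{-\tau}|dz|^2+|dw|^2$. It has non-negative curvature and asymptotic volume ratio $1-\tau$, so (\ref{hyp}) holds at the origin $p$ with $r=1$.

Let $\bb$ be harmonic on $B_\theta(p)$ with $\bb(p)=0$ and $\|d\bb\|\leq1$. The maps $\partial_{w_j}\bb$ are bounded and harmonic, so $|\Delta_w\bb|\leq C$ on $B_{\theta/2}(p)$ by (T4). Hence $|\Delta_z\bb|\leq C|z|^{-2\tau}$ there. The right side lies in $L^m_{loc}(\R^2)$ for some $m>2$, so $|\bb(z,0)|\leq C|z|$ for $|z|\leq c$. For $|z|=a\to0$, we have $d(p,(z,0))\geq c|z|^{1-\tau}$. Thus the exponent in (\ref{main holder}) cannot be less than $\frac1{1-\tau}>1+\tau$.
\end{example}

\begin{example}[The radius]
Let $M$ be the quotient of $\R^n$ by the translation by $2(1-a)e_1$, and let $p$ be the image of $0$. Then $V(B_1(p))\to\omega_n$ as $a\to0$. Suppose there were $\epsilon_j$-splitting maps on the whole ball $B_1(p)$, along sequences $a_j\to0$ and $\epsilon_j\to0$. Their lifts to $B_1(0)$ are harmonic and uniformly Lipschitz, and take equal values at $\pm(1-a_j)e_1$. After subtracting constants, a subsequence converges uniformly on $\overline{B_1(0)}$ to a harmonic map with $G=I$, that is, to an affine isometry. This isometry takes equal values at $\pm e_1$, a contradiction. So for $\theta=1$, no estimate with $\epsilon\to0$ as $\tau\to0$ can hold.
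\end{example}

\end{document}
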